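\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tst}{\mathtt{tst}}
\DeclareMathOperator{\disp}{disp}
\DeclareMathOperator{\mass}{mass}

\title{Reachability in Symmetric Counter Machines:\\ Symmetry Pays for Every Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A counter machine is symmetric when its updates are closed under permutations of the counters. Its zero-tests are not restricted. Jaros, Kami\'nski, K\k{a}dzio{\l}ka and Lasota recently proved that reachability is decidable for symmetric machines with two counters. They left the exact complexity open, and conjectured decidability for any number of counters. We prove this conjecture. The problem is PSPACE-complete for every fixed number $d\geq 2$ of counters, and it is in EXPSPACE when $d$ is part of the input. Shortest runs can be doubly exponential already for two counters. Building on the approach of Leroux and Sutre to two counters with one test, we view the large counters as weights of a smaller machine, and we use hill-cutting to show that they only need to be known up to congruence.
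\end{abstract}

\section{Introduction}

\paragraph{Context.}
A counter machine is a finite automaton with $d$ counters over the nonnegative integers, which it can update by adding vectors and test for zero. Two counters already make reachability undecidable~\cite{Minsky}, and decidable classes are usually obtained by limiting the tests. Machines without tests are the vector addition systems with states (VASS). Their reachability problem is decidable~\cite{Mayr,Kosaraju} and Ackermann-complete~\cite{LerouxSchmitz,CO,Leroux}. It remains decidable when a single counter can be tested~\cite{Reinhardt,Bonnet}. With two counters, it is PSPACE-complete both without tests~\cite{Blondin} and, as shown by Leroux and Sutre~\cite{LS}, with tests on one counter.

Another possibility is to limit the updates. A machine is \emph{symmetric} if, whenever it can add a vector while moving from one state to another, it can also add every permutation of that vector. Kami\'nski and Lasota~\cite{KL} showed that reachability for symmetric VASS is PSPACE-complete, the lower bound holding in dimension two. Jaros, Kami\'nski, K\k{a}dzio{\l}ka and Lasota~\cite{JKKL} then allowed tests on all counters. They proved that reachability is decidable for symmetric two-counter machines, with an elementary upper bound. Their proof is specific to two counters. They conjectured decidability for every $d$, and suggested that the problem might be PSPACE-complete for every $d\geq 2$.

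\paragraph{Our contribution.}
We confirm both statements. Numbers are encoded in binary throughout.

\begin{theorem}\label{thm:main}
For every fixed $d\geq 2$, the reachability problem for symmetric $d$-counter machines is PSPACE-complete. When $d$ is part of the input, the problem is decidable in exponential space.
\end{theorem}

Our starting point is the key step of~\cite{LS}. There, a run is cut where the tested counter is zero, and the other counter, when it is large, is read as a weight on a one-counter automaton. Hill-cutting provides cycles that adjust this weight, so that it only has to be right modulo a suitable number. In a symmetric machine, the role of the weight can be played by any set of large counters, which we call the \emph{pool}. The other counters form a smaller symmetric machine, and this allows an induction. The new difficulty is that every counter may be tested again and again, so the pool changes an unbounded number of times. We proceed in three steps.
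\begin{itemize}
\item We isolate a kind of finite run, called a \emph{pump}, from which some counters can be made arbitrarily large. A pump need not be a cycle that can be iterated.
\item We define a finite graph that records the pool only up to congruence. Counters enter and leave the pool through pumps. We show that paths of this graph can be turned into runs.
\item We prove that every shortest run yields a path of the graph. The graph has exponential size when $d$ is fixed, and it can be explored in polynomial space.
\end{itemize}

\paragraph{Related work.}
The closest work is~\cite{JKKL}. It splits two-counter runs into segments that increase, decrease or nearly preserve the sum of the counters, and it proves a pumping property for the first two kinds. The same distinction underlies our pumps. That paper also shows that invariance under cyclic permutations alone leaves reachability undecidable for $d\geq3$. Our proof does use more, as it permutes some counters while fixing the others.

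Balancing counters by permuting the updates of a run is an idea from~\cite{KL}. Hill-cutting goes back to Valiant and Paterson~\cite{VP}. Forgetting the values of pumpable counters is in the tradition of Karp and Miller~\cite{KM}, and our nested thresholds are in the style of Rackoff~\cite{Rackoff}. Pumping up, correcting and pumping down is the pattern of the classical VASS algorithms~\cite{Mayr,Kosaraju}. Apart from Savitch's theorem, the only earlier result that our proofs rely on is the lower bound of~\cite{KL}.

\section{Symmetric Counter Machines}

\paragraph{Preliminaries.}
Let $[d]=\{1,\ldots,d\}$. For $x\in\Z^d$ and $K\subseteq[d]$, the \emph{mass of $x$ on $K$} is $x(K)=\sum_{i\in K}x(i)$, and $\mass(x)=x([d])$. The \emph{spread} of $x$ on a nonempty set $K$ is the difference between its largest and smallest entries in $K$. Statements such as ``$x\geq n$ on $K$'' or ``$x\equiv y \pmod n$'' are componentwise. We write $\one_K$ for the indicator vector of $K$, and $e_i$ for $\one_{\{i\}}$.

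\paragraph{Machines and Runs.}
A \emph{$d$-counter machine} is a pair $\M=(Q,\Delta)$, where $Q$ is a finite set of states and $\Delta\subseteq Q\times(\Z^d\cup\{\tst_1,\ldots,\tst_d\})\times Q$ is a finite set of transitions. A \emph{configuration} $q(x)$ consists of $q\in Q$ and $x\in\N^d$. An \emph{update} $(p,a,q)$ leads from $p(x)$ to $q(x+a)$ if $x+a\geq0$. A \emph{test} $(p,\tst_i,q)$ leads from $p(x)$ to $q(x)$ if $x(i)=0$. A \emph{run} is a finite sequence of such steps, and its \emph{path} is its sequence of transitions. The \emph{displacement} $\disp(\pi)$ of a path is the sum of its update vectors. The \emph{reachability problem} asks whether some run leads from a given source configuration to a given target configuration.

The machine is \emph{symmetric} if $(p,a,q)\in\Delta$ implies $(p,a',q)\in\Delta$ for every $a'$ obtained by permuting the entries of $a$. From now on, $\M$ is symmetric. Its \emph{reverse} is obtained by turning every transition around and negating the updates. It is symmetric too, and its runs are those of $\M$ read backwards. We use two constants, which are the same for $\M$ and its reverse. The integer $W\geq1$ bounds the absolute values of the entries of updates. The integer $D\geq 1$ is the product of the distinct positive numbers of the form $a(j)-a(i)$, where $a$ is an update vector.

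\begin{example}\label{ex:main}
Let $M=2^n$. Consider the two-counter machine with the following transitions, each update being also present with its entries swapped:
\begin{gather*}
(p_1,(-1,M+1),p_1),\quad (p_1,\tst_1,p_2),\quad (p_2,(-1,M+1),p_2),\quad (p_2,\tst_2,p_3),\\
(p_3,(1,0),p_1),\quad (p_3,(0,0),p_4),\quad (p_4,(-M,0),p_4).
\end{gather*}
Start from $p_1(1,0)$. At the $j$th visit to $p_3$, the mass is congruent to $j$ modulo $M$. The configuration $p_4(0,0)$ is therefore reachable, but only after at least $M$ visits. On entering $p_2$, the second counter holds the whole mass, and each step spent emptying it adds $M$ to the mass. So the mass at least doubles in each round, and every run to $p_4(0,0)$ reaches mass $2^{2^n}$. Unlike in~\cite{LS}, there is no exponential bound on shortest runs.

Now replace $(-1,M+1)$ by $(-1,1)$. Then $p_3(a,0)$ reaches $p_3(a+1,0)$ for every $a$, but only by a run of length at least $a$. The mass is unbounded, although no cycle that increases it can be iterated forever. Pumps are designed to cover this kind of growth.\qed
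\end{example}

\paragraph{Counters as Weights.}
Let $L\subseteq[d]$. A \emph{run over $L$} is defined like a run, except that the counters in $L$ range over $\Z$ and may not be tested. Whether a path gives a run over $L$ from $q(x)$ does not depend on the entries of $x$ in $L$. If it does, then it gives an ordinary run as soon as these entries are large enough. By symmetry, we may permute the entries in $L$ of each update of such a path, independently at each step. The result is still the path of a run over $L$, with the same behavior outside $L$.

A \emph{$K$-loop at $q(x)$} is the path of a run over $K$ from $q(x)$ that returns to $q$ and has displacement zero outside $K$. An update is \emph{uneven on $F$} if two of its entries in $F$ differ, and a path is uneven on $F$ if one of its updates is. For $\emptyset\neq F\subseteq K$, the \emph{$F$-rotation} of a $K$-loop $\lambda$ is the concatenation of $|F|$ copies of $\lambda$, where the entries in $F$ are shifted cyclically $r-1$ times in the $r$th copy. This is a $K$-loop, and it adds $\disp(\lambda)(F)$ to every counter of $F$.

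\begin{lemma}\label{lem:exchange}
Let $\lambda$ be a $K$-loop at $q(x)$ that is uneven on $F\subseteq K$, and let $\lambda_0$ consist of $D$ copies of its $F$-rotation. For all distinct $i,j\in F$, there is a $K$-loop at $q(x)$ of length $|\lambda_0|$ and displacement $\disp(\lambda_0)+D(e_i-e_j)$.
\end{lemma}
\begin{proof}
Applying one permutation of $F$ to all of $\lambda$ does not change $\disp(\lambda_0)$. So we may assume that some update $a$ of $\lambda$ satisfies $\delta=a(j)-a(i)>0$. This update occurs at least $D$ times in $\lambda_0$, and $\delta$ divides $D$. Swap the entries $i$ and $j$ in $D/\delta$ of these occurrences.
\end{proof}

\section{A Detour via Runs of Almost Constant Mass}

This section studies runs whose mass stays in a short interval. In such a run, a counter can only move far if mass can be passed freely between the large counters. This will allow us to replay the run with additional mass.

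We fix $L\subsetneq[d]$ and let $P=[d]\setminus L$. In this section, all runs are over $L$, and mass means mass on $P$. A run is \emph{$G$-narrow} if any two of its masses differ by at most $G$. Its \emph{variation} is the largest difference between two values taken by the same counter of $P$. Given $G\in\N$, we put $r_0=0$ and, for $0\leq k\leq d$,
\begin{align*}
n_k&=|Q|(r_k+1)^d(G+1), & h_k&=r_k+W+dDWn_k,\\
b_k&=h_k+G+dr_k+2Wn_k, & r_{k+1}&=h_k+b_k+W.
\end{align*}
We let $b=b_d+2W$ and $H(G)=G+3db$. A configuration $q(y)$ is \emph{free} (with respect to $G$) if there are a set $F\subseteq P$ and an $(F\cup L)$-loop $\lambda$ at $q(y)$ such that
\begin{itemize}
\item $\lambda$ is uneven on $F$ and $\disp(\lambda)(F)=0$, and
\item the number $f=dDW|\lambda|$ is at most $b$, and we have $y\geq f$ on $F$ and $y\leq b$ on $P\setminus F$.
\end{itemize}

\begin{lemma}\label{lem:narrow}
A $G$-narrow run in which no configuration is free, except possibly the first and the last, has variation at most $b$.
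\end{lemma}
\begin{proof}
The first and last steps contribute at most $2W$, so we consider $G$-narrow runs without any free configuration. We prove by induction on $k\leq|P|$ that the variation is at most $b_k$, provided that every configuration has at most $k$ counters of $P$ below $h_k$. This proviso is void for $k=|P|$.

If $k\geq1$ and no configuration has $k$ counters of $P$ below $h_{k-1}$, the induction hypothesis applies. In the remaining cases, every configuration has $k$ counters of $P$ that are at most $r_k$. This is trivial for $k=0$. For $k\geq1$, the induction hypothesis applies to each maximal factor that avoids the configurations with $k$ counters below $h_{k-1}$. Such a factor is adjacent to one of these configurations, which gives the bound $h_{k-1}+W+b_{k-1}=r_k$.

The other counters of $P$ are at least $h_k>r_k+W$. Hence they form the same set $F$ all along the run, and they are never tested. Label each configuration by its state, its values on $P\setminus F$ and its mass. There are at most $n_k$ labels. Suppose that more than $n_k$ steps are uneven on $F$. Then two of them start from the same label, so the earlier one lies on a closed walk in the graph of labels. It therefore begins a cycle of length at most $n_k$ in that graph. This cycle shows that the source of the step is free, a contradiction.

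So the difference of two counters of $F$ changes by at most $2Wn_k$. The mass on $F$ changes by at most $G+dr_k$. It follows that the variation is at most $b_k$.
\end{proof}

Let $\emptyset\neq J\subseteq P$. A \emph{$J$-pump over $L$ at $q(x)$} is a run from $q(x)$ to some $q(x')$ that satisfies the following conditions for some $G$:
\begin{itemize}
\item the run is $G$-narrow, and its \emph{gain} $g=x'(P)-x(P)$ is positive,
\item $x'=x$ on $P\setminus J$ and $x'\equiv x\pmod D$ on $J$, and
\item $x\geq H(G)$ and $x'\geq H(G)$ on $J$.
\end{itemize}
The counters of $J$ may well be tested inside a pump. The next lemma shows that they can nevertheless be raised at will. It also provides a loop that will be used to bring them level with the counters of $L$.

\begin{lemma}\label{lem:pump}
Assume that there is a $J$-pump over $L$ at $q(x)$ with gain $g$, and let $K=L\cup J$. There is a path $\theta$ of a run over $K$ from some $q^\circ(x^\circ)$ to $q(x)$ with the following properties.
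\begin{enumerate}
\item For every $s\geq1$ and every positive multiple $n$ of $sDg$, there is a path $\gamma_n$ from $q$ to $q^\circ$ such that $\gamma_n\theta$ gives a run over $L$ from $q(x)$. Moreover, $\disp(\gamma_n\theta)$ is equal to $n\one_J$ on $P$ and is divisible by $s$ on $L$.
\item If $L\neq\emptyset$, there is a $K$-loop $\lambda$ at $q^\circ(x^\circ)$ such that either $\disp(\lambda)(J)>0$, or $\disp(\lambda)$ vanishes on $J$ and $\disp(\lambda)(L)<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho$ be the pump, let $q(x')$ be its last configuration, and write $H=H(G)$.

Suppose first that $\rho$ has no free configuration. Its variation is at most $b<H$ by Lemma~\ref{lem:narrow}, so it does not test $J$. Its path $\lambda$ is thus a $K$-loop with $\disp(\lambda)(J)=g$. The $J$-rotation of $\lambda$ adds $g\one_J$ on $P$, and it never lowers a counter of $J$ by more than $db<H$. We take $\theta$ empty, and $\gamma_n$ made of $n/g$ copies of this rotation.

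Suppose now that $\rho$ has free configurations. Let $y_1,\ldots,y_r$ be their vectors, in order, and let $F_i$, $\lambda_i$, $f_i$ witness that the $i$th one is free. They cut $\rho$ into factors of variation at most $b$. As $H-b>b$, we get $J\subseteq F_1$ and $J\subseteq F_r$, and the first and last factors do not test $J$. Let $\theta$ be the path of the last factor, let $q^\circ$ be its first state, and let $x^\circ=x-\disp(\theta)$. Note that $x^\circ=y_r$ outside $K$.

\emph{Transfers.} At the $i$th free configuration, Lemma~\ref{lem:exchange} gives loops that move $D$ units between any two counters of $F_i$, and one loop that leaves $P$ unchanged. They all have the same displacement on $L$. They can be fired whenever the counters agree with $y_i$ on $P\setminus F_i$ and are at least $f_i$ on $F_i$. Take two such vectors with the same mass that are congruent modulo $D$ on $P$. We can go from the first to the second, on $P$, by moving each counter monotonically. We pad this sequence so that the number of loops is a multiple of $s$. Its displacement on $L$ is then divisible by $s$. We call such a sequence a \emph{transfer}.

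\emph{Rounds.} Let $u,u'\in D\N^d$ be supported on $J$, with $u'(J)=u(J)+g$. We build a run from $q(x+u)$ that ends with $\theta$ and reaches $q(x+u')$ on $P$. We follow $\rho$ while carrying the surplus $u$. At $y_i$, for $i<r$, a transfer puts the whole surplus on a counter of $P$ where $y_i$ is maximal. This maximum is at least $(H-G)/d=3b$. Hence the chosen counter belongs to $F_i$, it is not tested before $y_{i+1}$, and it belongs to $F_{i+1}$. At $y_r$, a last transfer leads to $y_r+x-x'+u'$ on $P$. This vector has the right mass and residues, and it is at least $H-b\geq f_r$ on $J$. From there, $\theta$ can be fired, as the counters of $J$ stay at least $H-b$. On $L$, the displacement of the round is congruent to that of $\rho$ modulo $s$.

Since $D$ divides $g$, we can chain $n|J|/g$ rounds, starting with $u=0$ and ending with $u'=n\one_J$. Their number is a multiple of $s$. This proves the first item.

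For the second item, write $F=F_r$. The $F$-rotation of $\lambda_r$ has displacement zero on $P$. It is a $K$-loop at $q^\circ(x^\circ)$, because $y_r\geq f_r$ on $F$. If $\disp(\lambda_r)(L)<0$, we are done. Otherwise, some update $a$ of $\lambda_r$ satisfies $a(l)>a(i)$ for some $l\in L$ and $i\in F$. Indeed, if this failed, the mean of every update on $L$ would be at most its mean on $F$, and strictly less for an update that is uneven on $F$. This would force $\disp(\lambda_r)(L)<0$. After permuting $F$ in $\lambda_r$, we may assume that $i\in J$. Swapping the entries $l$ and $i$ in one occurrence of $a$ turns the rotation into a $K$-loop whose displacement on $P$ is $(a(l)-a(i))e_i$.
\end{proof}

\section{A Finite Abstraction of Large Counters}

We have seen that a pump produces arbitrarily large values. We now describe which values can be obtained, and we derive a finite graph whose paths witness reachability. The useful vectors turn out to be those whose large entries are close to each other.

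\paragraph{Classes.}
Let $L\subseteq[d]$, let $x\in\Z^d$ be nonnegative outside $L$, and let $S$ be a positive multiple of $D$. The \emph{class} $[x]_{L,S}$ is the set of all $y\in\Z^d$ such that
\[
y=x\text{ outside }L,\qquad y\equiv x\pmod D,\qquad \mass(y)\equiv\mass(x)\pmod S.
\]
It is $\{x\}$ when $L$ is empty. Assume that $L\neq\emptyset$, and let $X$ be a set of configurations.
\begin{itemize}
\item $X$ \emph{spans} $q[x]_{L,S}$ if there is $c$ such that, for every large enough $\sigma\equiv\mass(x)\pmod S$, we have $q(y)\in X$ for \emph{some} $y\in[x]_{L,S}$ of mass $\sigma$ and spread at most $c$ on $L$.
\item $X$ \emph{fills} $q[x]_{L,S}$ if, for every $c$, we have $q(y)\in X$ for \emph{all} $y\in[x]_{L,S}$ of large enough mass and spread at most $c$ on $L$.
\end{itemize}
Filling implies spanning, since $D$ divides $S$. We will often use the fact that a vector of the class with bounded spread and large mass is large on all of $L$.

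\begin{lemma}\label{lem:step}
Consider a run over $L\neq\emptyset$ from $p(x)$ to $q(y)$. If $X$ is closed under successors and spans (resp.\ fills) $p[x]_{L,S}$, then it spans (resp.\ fills) $q[y]_{L,S}$. If $X$ is closed under predecessors and fills $q[y]_{L,S}$, then it fills $p[x]_{L,S}$.
\end{lemma}
\begin{proof}
Translation by $y-x$ is a bijection between the two classes. It changes masses and spreads by bounded amounts, and the path of the run realizes it on all vectors that are large enough on $L$.
\end{proof}

\begin{lemma}\label{lem:mix}
Assume that $X$ is closed under successors and spans $q[x]_{L,S}$. If some $L$-loop at $q(x)$ is uneven on $L$, then $X$ fills $q[x]_{L,S}$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:exchange} gives $L$-loops with displacements $\mu\one_L$ and $\mu\one_L+D(e_i-e_j)$, for some $\mu\in D\Z$ and all distinct $i,j\in L$. Let $c$ witness spanning, fix any $c'$, and let $n\geq d(c+c')$ be a multiple of $S$. Let $y$ be a vector of the class with spread at most $c'$ and large mass. Choose $z$ in the class with $q(z)\in X$, spread at most $c$ and mass $\mass(y)-n\mu|L|$. The vector $y-z-n\mu\one_L$ is divisible by $D$, has mass zero and has spread at most $c+c'$ on $L$. So it is a sum of at most $n$ vectors $D(e_i-e_j)$, and $n$ of our loops lead from $z$ to $y$. Their total length does not depend on $y$. They form an ordinary run when $\mass(y)$ is large enough.
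\end{proof}

The following lemma lets counters enter the pool. Applied to the reverse machine, its second item lets them leave.

\begin{lemma}\label{lem:open}
Assume that there is a $J$-pump over $L\neq\emptyset$ at $q(x)$, and let $K=L\cup J$.
\begin{enumerate}
\item If $X$ is closed under successors and spans $q[x]_{L,S}$, then it spans $q[x]_{K,S}$.
\item If $X$ is closed under predecessors and fills $q[x]_{K,S}$, then it fills $q[x]_{L,S}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:pump} with $s=S$, so $n$ ranges over the positive multiples of $SDg$. By Lemma~\ref{lem:step} applied to $\theta$, we may replace $q[x]_{K,S}$ by $q^\circ[x^\circ]_{K,S}$ in both items. Write $C=[x]_{L,S}$ and $C^\circ=[x^\circ]_{K,S}$.

We first balance $\gamma_n$ on $L$. Group the occurrences of each update transition into blocks of $D|L|$, leaving fewer than $D|L|$ aside. In each block, apply each cyclic shift of $L$ to $D$ occurrences. This preserves the mass of $\disp(\gamma_n)$ and its residues modulo $D$. Its spread on $L$ is now bounded by a constant $c_0$ that does not depend on $n$. From any $z\in C$ that is large enough on $L$, the path $\gamma_n$ leads to a vector of $C^\circ$ that equals $x^\circ+n\one_J$ on $J$.

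Next, we rotate $\lambda$ on $J$, rotate the result on $L$, and take $S$ copies. We obtain a $K$-loop, still called $\lambda$, with displacement $\alpha\one_J+\beta\one_L$. Here $\alpha$ and $\beta$ are multiples of $S$, and either $\alpha>0$, or $\alpha=0$ and $\beta<0$. Choose $m_0$ such that $\lambda$ and its $K$-rotation can be fired from every vector of $C^\circ$ that is at least $m_0$ on $K$. Let $n_0$ be a value of $n$ with $x^\circ+n_0\one_J\geq m_0$ on $J$.

\smallskip
\emph{Case $\beta\geq0$.} The $K$-rotation of $\lambda$ has displacement $e\one_K$ for a positive multiple $e$ of $S$. So every $z\in C$ that is large enough on $L$ reaches the whole ray $z+\disp(\gamma_{n_0})+\N e\one_K$, which lies in $C^\circ$. For the first item, choose $e|K|/S$ such vectors $z$ with $q(z)\in X$, whose masses are consecutive in steps of $S$. Their finitely many rays have bounded spread, and they cover all large masses of $C^\circ$. For the second item, each ray meets $X$, so $q(z)\in X$ for every such $z$.

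\smallskip
\emph{Case $\beta<0$, first item.} Let $c$ witness spanning, and let $\sigma\equiv\mass(x^\circ)\pmod S$ be large. We use a path $\gamma_n\lambda^k$. If $\alpha>0$, we take $n=n_0$, and $k$ such that $n+k\alpha$ is within $\alpha$ of $\sigma/|K|$. If $\alpha=0$, we take $n$ within $SDg$ of $\sigma/|K|$, and then $k$ as large as needed below. Let $\sigma'=\sigma-\mass(\disp(\gamma_n\lambda^k))$. If $\alpha>0$, then $\sigma'$ is at least $\sigma|L|/|K|$ minus a constant. If $\alpha=0$, then $\sigma'$ tends to infinity with $k$. In both cases, we find $z\in C$ with $q(z)\in X$, mass $\sigma'$ and spread at most $c$, from which $\gamma_n$ can be fired.

The vector $y=z+\disp(\gamma_n\lambda^k)$ lies in $C^\circ$ and has mass $\sigma$. Its entries in $J$ are within a constant of $\sigma/|K|$, and its spread on $L$ is at most $c+c_0$. So its entries in $L$ are also within a constant of $\sigma/|K|$, and its spread on $K$ is bounded independently of $\sigma$. Along the iterations of $\lambda$, the counters of $J$ do not decrease, and those of $L$ decrease to their values in $y$. They all stay at least $m_0$, hence $q^\circ(y)\in X$.

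\smallskip
\emph{Case $\beta<0$, second item.} Fix $c$, and let $c'$ be $c+c_0+\alpha-\beta$ plus the spread of $x^\circ$ on $J$. There is $m_1\geq m_0$ such that $q^\circ(y)\in X$ for every $y\in C^\circ$ that is at least $m_1$ on $K$ and has spread at most $c'$ on $K$. Fix $n$ with $x^\circ+n\one_J\geq m_1+\alpha-\beta$ on $J$. Let $z\in C$ have spread at most $c$ and large mass. Then $\gamma_n$ can be fired from $z$, and afterwards the minimum on $L$ exceeds the minimum on $J$. Each iteration of $\lambda$ lowers the difference of these minima by $\alpha-\beta>0$. Stop as soon as this difference is at most zero. The vector reached is at least $m_1$ on $K$ and has spread at most $c'$ on $K$. So its configuration is in $X$, and so is $q(z)$.
\end{proof}

\paragraph{The Graph.}
Let $B\in\N$. A run over $L$, and in particular a pump or a loop, is \emph{$B$-bounded} if the counters outside $L$ stay at most $B$. A node of the graph $\mathcal{G}_B$ consists of a state $q$, a pool $L$, a multiple $S$ of $D$ with $0<S\leq d^2DB$, a class $[x]_{L,S}$ with $x\leq B$ outside $L$, and a mark that is \emph{fresh} or \emph{mixed}. We write it $q[x]_{L,S}$. When $L$ is empty, the modulus and the mark are ignored, and the node is just the configuration $q(x)$. There are four kinds of edges, where $K=L\cup J$ and $x$ is any representative.
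\begin{description}
\item[Step.] If one transition gives a run over $L$ from $p(x)$ to $q(y)$, there is an edge from $p[x]_{L,S}$ to $q[y]_{L,S}$ that keeps the mark.
\item[Open.] If there is a $B$-bounded $J$-pump over $L$ at $q(x)$, with gain $g$, there is an edge from $q[x]_{L,S}$ to the fresh node $q[x]_{K,S'}$. Here $S'=S$ if $L\neq\emptyset$, and $S'=|J|Dg$ otherwise.
\item[Mix.] If some $B$-bounded $L$-loop at $q(x)$ is uneven on $L$, there is an edge from the fresh node $q[x]_{L,S}$ to the mixed one.
\item[Close.] If the reverse machine has a $B$-bounded $J$-pump over $L$ at $q(x)$, there is an edge from the mixed node $q[x]_{K,S}$ to the mixed node $q[x]_{L,S}$.
\end{description}

\begin{corollary}\label{cor:sound}
If $\mathcal{G}_B$ has a path from one configuration to another, then $\M$ has a run from the first to the second.
\end{corollary}
\begin{proof}
Let $X$ be the set of configurations reachable from the first one. It is closed under successors in $\M$, and under predecessors in the reverse machine. We show along the path that $X$ contains the nodes with empty pool, spans the fresh nodes and fills the mixed nodes. Edges between nonempty pools are handled by Lemmas~\ref{lem:step}, \ref{lem:mix} and~\ref{lem:open}. Steps with empty pool are steps of $\M$.

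For an Open edge from $q(x)$, Lemma~\ref{lem:pump} with $s=1$ gives $q(x+n\one_J)\in X$ for all $n\in Dg\N$. These configurations span $q[x]_{J,|J|Dg}$. For a Close edge to $q(x)$, the same lemma in the reverse machine shows that $q(x+n\one_J)$ reaches $q(x)$ for arbitrarily large multiples $n$ of $S$. Since $X$ fills $q[x]_{J,S}$, one of these configurations is in $X$.
\end{proof}

\section{From Shortest Runs to the Abstraction}

It remains to prove the converse of Corollary~\ref{cor:sound} for a suitable $B$. We choose the pools by induction on the number of counters left outside. Pumps will come from the pigeonhole principle, and the loops needed for Mix edges will come from hill-cutting.

Let $N$ bound the entries of the source and of the target. We put $T_0=G_{-1}=0$ and, for $0\leq k<d$,
\begin{align*}
A_k&=|Q|\,(2D(T_k+1))^d, & E_k&=(A_k+1)(G_{k-1}+2dW),\\
R_k&=dE_k+10d^2W^3A_k^4, & G_k&=E_k+R_k,\\
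\ell_{k+1}&=H(G_k+dW)+T_k+W+N, & T_{k+1}&=G_k+W+d(\ell_{k+1}+W).
\end{align*}
We let $B=T_d$. Assume that the target is reachable, and fix a \emph{shortest} run $q_0(x_0),q_1(x_1),\ldots$ from the source to the target.

\paragraph{Tracks.}
The \emph{level} of a pool $K$ is $k=d-|K|$. A \emph{position} is a pair $(t,K)$ such that $x_t\leq T_k$ outside $K$ and $x_t\geq\ell_{k+1}$ on $K$. As $\ell_{k+1}>T_k+W$, two positions of the same level at equal or consecutive times have the same pool. A \emph{track} is a sequence of positions in which $(t,K)$ is followed either by $(t+1,K)$, or by $(t,K')$ with $K'\supsetneq K$ (an \emph{opening}), or by $(t,K')$ with $K'\subsetneq K$ (a \emph{closing}). The counters of the current pool are never tested along a track.

For a set $L$, let $\mu_L(t)$ be the mass of $x_t$ outside $L$. An opening from $L$ to a pool $K$ of level $k$ at time $t$ is \emph{justified} if
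\begin{itemize}
\item there is a $B$-bounded $(K\setminus L)$-pump over $L$ at $q_t(x_t)$, and
\item there is a time $t^+\geq t$, called its \emph{summit}, such that $\mu_L(t^+)\geq\mu_L(t)+R_k$, and $\mu_L\geq\mu_L(t)-E_k$ on $[t,t^+]$.
\end{itemize}
A closing is justified if it is a justified opening for the reversed run in the reverse machine. Its summit then lies in the past. These conditions refer only to the run, and not to the rest of the track.

\begin{lemma}\label{lem:growth}
Let $k<d$. Consider a track whose pools strictly contain $L$ and have level at most $k$, and along which the counters outside $L$ are at most $B$. Assume that $\mu_L$ increases by at least $G_k$ from its first to its last position. Then the track has a position $(t,K)$ such that opening from $L$ to $K$ at time $t$ is justified. Moreover, the summit is the time of a later position, and no position from $(t,K)$ up to that one has a higher level than $K$.
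\end{lemma}
\begin{proof}
We use induction on $k$. If $k\geq 1$ and $\mu_L$ increases by at least $G_{k-1}$ on some factor whose levels are all below $k$, we apply the induction hypothesis to it. Assume otherwise, and replace the track by a shortest factor on which $\mu_L$ increases by at least $G_k$. If $m$ is the first value of $\mu_L$ on this factor, then all its values lie in $[m,m+G_k+dW]$.

Call a position \emph{low} if its level is $k$, and let $\Gamma=G_{k-1}+2dW$. There is a low position. On a factor with no low position except possibly at its ends, $\mu_L$ increases by less than $\Gamma$. Let $p_1$ be the first low position, and let $p_{i+1}$ be the first low position after $p_i$ with a larger value of $\mu_L$. The value at $p_i$ is less than $m+i\Gamma$. If $p_{i+1}$ does not exist, the final value is less than $m+(i+1)\Gamma$. Since $G_k\geq E_k=(A_k+1)\Gamma$, the positions $p_1,\ldots,p_{A_k+1}$ exist.

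Two of them, say $(t,K)$ and $(t',K)$ with $t<t'$, agree on the state, the pool, the values outside the pool and all residues modulo $D$. The run from $t$ to $t'$ is a $(K\setminus L)$-pump over $L$. Indeed, it is $(G_k+dW)$-narrow with positive gain, and $\ell_{k+1}\geq H(G_k+dW)$. Finally, $\mu_L(t)<m+E_k$, so the end of the factor provides a summit.
\end{proof}

A \emph{peak} of a track is an opening to a pool $K$ at a time $t_1$, followed by a closing from $K$ at a time $t_2$, with no change of pool in between. It is \emph{mixed} if, for some $t\in[t_1,t_2]$, a $B$-bounded $K$-loop at $q_t(x_t)$ is uneven on $K$. The next lemma is the only place where we use that the run is shortest.

\begin{lemma}\label{lem:peak}
A peak is mixed if its opening and its closing are justified and at least one of their summits lies in $[t_1,t_2]$.
\end{lemma}
\begin{proof}
Let $k$ be the level of $K$, and drop the index $k$ from $A_k$, $E_k$ and $R_k$. Let $L_1$ and $L_2$ be the pools before and after the peak, and let $t_1^+\geq t_1$ and $t_2^-\leq t_2$ be the summits. By symmetry, we assume that $t_1^+\leq t_2$. Suppose that the peak is not mixed.

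On $[t_1,t_2]$, the state and the values outside $K$ take at most $A$ combinations. At most $A$ steps are uneven on $K$, since two such steps starting from the same combination would delimit a loop that makes the peak mixed. Fix $i\in K$, and let $h(t)=x_t(i)$. Between two times of the peak, the change of any counter of $K$ is within $2WA$ of the change of $h$. Hence the change of $\mu_{L_j}$ is within $\eta=2dWA$ of $|K\setminus L_j|$ times the change of $h$.

It follows that $h(t_1^+)\geq h(t_1)+(R-\eta)/d$. If $t_2^-\geq t_1$, we likewise get $h(t_2^-)\geq h(t_2)+(R-\eta)/d$. Otherwise $t_1\in[t_2^-,t_2]$, so $\mu_{L_2}(t_1)\geq\mu_{L_2}(t_2)-E$ and $h(t_1)\geq h(t_2)-E-\eta$. In both cases, the maximum of $h$ on the peak exceeds both $h(t_1)$ and $h(t_2)$ by at least
\[
(R-\eta)/d-E-\eta\ \geq\ ZW,\qquad\text{where } Z=(A(A+1)W)^2 .
\]

We now cut this hill. For $0\leq v\leq Z$, let $a_v$ be the first time of the peak with $h\geq h(t_1)+vW$, and let $a'_v$ be the last one with $h\geq h(t_2)+vW$. These times lie on either side of a time where $h$ is maximal. Record for each of them the state, the values outside $K$, the number of steps uneven on $K$ since $t_1$, and the excess of $h$ over the required value, which is less than $W$. There are at most $Z$ pairs of records, so some $v<w$ have the same pair.

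The factors from $a_v$ to $a_w$ and from $a'_w$ to $a'_v$ are then $K$-loops with no step uneven on $K$. Their displacements are $e\one_K$ and $-e\one_K$, where $e=(w-v)W$ satisfies $0<e\leq R\leq\ell_{k+1}$. Delete both factors. Between them, the counters of $K$ are lowered by $e$. They stay nonnegative, and they are not tested there. We obtain a shorter run from the source to the target, a contradiction.
\end{proof}

A track is \emph{good} if all its openings and closings are justified and all its peaks are mixed. Factors of good tracks are good. We write $\xi_k(t)$ for the $k$th smallest entry of $x_t$. It changes by at most $W$ at each step.

\begin{lemma}\label{lem:track}
Let $0\leq k\leq d$, and let $[u,v]$ be an interval of times. If $k<d$, assume that $\xi_{k+1}\geq\ell_{k+1}$ on $[u,v]$. There is a good track from time $u$ to time $v$ whose levels are at most $k$. If $k\geq1$ and $\xi_k(u)<\ell_k$, it starts at level $k$. If $k\geq1$ and $\xi_k(v)<\ell_k$, it ends at level $k$.
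\end{lemma}
\begin{proof}
For $k=0$, we take the constant pool $[d]$. Let $k\geq1$. At every time with $\xi_k\leq T_k$, the $d-k$ largest counters form the pool of a position, which we call the \emph{default} position. A \emph{hill} is a maximal subinterval of $[u,v]$ on which $\xi_k\geq\ell_k$, provided that $\xi_k>T_k$ somewhere on it. We use default positions outside the hills.

Let $[u',v']$ be a hill. The induction hypothesis gives a good \emph{inner} track on it, with levels below $k$. If $u'=u$, we keep the beginning of this track. Otherwise $\xi_k(u')<\ell_k+W$. Let $f>u'$ be the first time of the hill with $\xi_k>T_k$. On $[u',f-1]$, default positions exist and have a common pool $L$, which is strictly contained in the inner pools. Moreover,
\[
\mu_L(f-1)-\mu_L(u')\ \geq\ (T_k-W)-d(\ell_k+W)\ =\ G_{k-1}.
\]
Apply Lemma~\ref{lem:growth} to the part of the inner track up to time $f-1$, and let $(t,K)$ be the resulting position. We use default positions up to $(t,L)$, open to $(t,K)$, and follow the inner track from there. Symmetrically, if $v'\neq v$, we leave the inner track by a justified closing, at a time later than $f$, and we go on with default positions.

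All openings and closings of the resulting track are justified. A peak that contains no new opening or closing is a peak of an inner track, so it is mixed. Consider a peak whose opening is new, with summit $t^+<f$. If its closing is new too, this closing occurs after $f$. If not, it is a closing of the inner track, and it leads to a level higher than that of $K$. By the last part of Lemma~\ref{lem:growth}, it occurs at time $t^+$ or later. In both cases the summit lies within the peak, which is mixed by Lemma~\ref{lem:peak}. A peak whose closing is new is treated symmetrically.
\end{proof}

\begin{corollary}\label{cor:complete}
If the target is reachable from the source in $\M$, then it is reachable from the source in $\mathcal{G}_B$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:track} to the whole run with $k=d$. Since $N<\ell_d$, we get a good track that starts and ends with the empty pool. Map each position $(t,L)$ to the node $q_t[x_t]_{L,S}$, where $S$ is set by the latest opening from the empty pool. Time steps give Step edges, and openings give Open edges. We insert a Mix edge in each peak. Every closing either ends a peak or comes after another closing with no opening in between. So it starts from a mixed node, and it gives a Close edge.
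\end{proof}

\section{Complexity Results}

Corollaries~\ref{cor:sound} and~\ref{cor:complete} reduce reachability in $\M$ to reachability in $\mathcal{G}_B$. We now estimate the cost of exploring this graph. For the lower bound, we use the following result.

\begin{theorem}[\cite{KL}]\label{thm:KL}
The reachability problem for symmetric two-counter machines without tests is PSPACE-hard under binary encoding.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d\geq2$ and $U=\max\{d,|Q|,W,D,N\}$. The number $D$ is a product of polynomially many factors, each at most $2W$. So $\log U$ is polynomial in the size of the input, even if only one update per orbit is listed. The recurrences that define $H$ give $r_{k+1}\leq(U(G+1)(r_k+1))^{O(d)}$, hence $H(G)\leq(U(G+1))^{2^{O(d\log d)}}$. As $G_{k-1}\leq T_k$, it follows that $T_{k+1}\leq(U(T_k+1))^{2^{O(d\log d)}}$, and therefore
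\[
\log B\ \leq\ 2^{O(d^2\log d)}\cdot\log U .
\]

A node of $\mathcal{G}_B$ is stored as its state, pool, modulus $S$ and mark, together with the values outside the pool, the residues modulo $D$ and the mass modulo $S$. This takes $O(d\log(UB))$ bits. An edge is verified by guessing the required $B$-bounded loop or pump one step at a time. We only store the counters outside $L$ and, for a pump, the least and greatest masses seen. Since $H$ is monotone, their difference can be taken as $G$. The graph can thus be explored nondeterministically in space $2^{O(d^2\log d)}$ times a polynomial in the size of the input. By Savitch's theorem, reachability is in PSPACE for fixed $d$, and in EXPSPACE in general.

Hardness for $d=2$ is Theorem~\ref{thm:KL}. For $d>2$, pad each update of a symmetric two-counter machine with zeros, close it under permutations, and follow it by tests of the counters $3,\ldots,d$. Pad the source and the target with zeros as well. A permuted update passes these tests only if it is zero outside the first two counters, and it then acts on these two as an original update. So reachability is preserved.
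\end{proof}

\section{Conclusion and Perspectives}

We have proved that reachability is decidable for symmetric counter machines, as conjectured in~\cite{JKKL}. For every fixed number $d\geq2$ of counters, the problem is PSPACE-complete, so arbitrary zero-tests cost nothing over symmetric VASS. When $d$ is part of the input, we only place the problem between PSPACE and EXPSPACE. The gap comes from our nested thresholds, and we do not know whether it can be closed in favor of PSPACE. It would also be interesting to determine which permutation groups, between the cyclic and the full symmetric ones, make reachability decidable in the presence of tests.

\end{document}
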